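# Index and Classification of Bosonic Quantum Cellular Automata on a Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to circuits, the quantum cellular automata on a chain of oscillators or rotors which keep the energy density bounded. The complete invariant is the flux of information through a cut, as a function of the energy scale. In particular the shift is not a circuit of gates which preserve finite energy, although it is a circuit of arbitrary unitaries. No symmetry, Gaussian structure or translation invariance is assumed.

## 1 Introduction

A bosonic chain carries at each site $x\in\mathbb Z$ a copy of $\ell^2(\mathbb N_0)$, with number operator $N_x$ and energy
$$H_x=(1+N_x)^\gamma ,$$
where $\gamma>0$ is fixed. Only the growth of the eigenvalues will matter. Thus $\gamma=1$ describes an oscillator, $\gamma=1/m$ describes $m$ modes per site, and $\gamma=2$ describes a rotor or a mode with Hubbard energy.

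For finite $I\subset\mathbb Z$ let $\mathcal H_I$ be the tensor product of the site spaces, and put
$$\mathcal A_I=B(\mathcal H_I),\qquad H_I=\max_{x\in I}H_x,\qquad I^{+r}=\{y:\operatorname{dist}(y,I)\le r\}.$$
For infinite $X$, $\mathcal A_X$ is the union of the $\mathcal A_I$ with $I\subset X$ finite. We abbreviate $\mathcal A=\mathcal A_{\mathbb Z}$ and $\mathcal A_{<x}=\mathcal A_{(-\infty,x)}$, and so on. All states are normal on each finite $\mathcal A_I$. The vacuum is denoted by $\omega_0$.

A *quantum cellular automaton* (QCA) of range $r\ge1$ is a $*$-automorphism $\alpha$ of $\mathcal A$ such that $\alpha$ and $\alpha^{-1}$ map each $\mathcal A_I$ normally into $\mathcal A_{I^{+r}}$. We call it *admissible* if $\omega\mapsto\omega\circ\alpha$ permutes the states of bounded energy density,
$$\sup_x\omega(H_x)<\infty .$$
The basic example is the shift $\sigma$, with $\sigma(\mathcal A_{\{x\}})=\mathcal A_{\{x+1\}}$.

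A *gate* on an interval $I$ is a unitary $g\in\mathcal A_I$ such that, for some $C$,
$$C^{-1}H_I\le gH_Ig^*\le CH_I. \tag{1}$$
By the closed graph theorem, this says exactly that $g$ and $g^*$ preserve the vectors of finite energy. A *layer* is the conjugation by a product of gates on disjoint intervals, with uniformly bounded lengths and constants. A *circuit* is a finite product of layers.

For finite-dimensional sites, QCA on a chain were classified by Gross, Nesme, Vogts and Werner [GNVW]. Their index is a ratio of dimensions. It decides whether a QCA is a circuit and whether two QCA can be joined. It is the many-body counterpart of the flux of a one-particle unitary through a cut [Ki], which is the index of a pair of projections [ASS]. It labels chiral Floquet phases [P+], has entropic expressions [DDP, RWW], and survives Lieb–Robinson tails [RWW].

For bosons the ratio of dimensions is meaningless. If arbitrary unitaries are allowed as gates, the obstruction itself disappears: the shift is trivial in the classification with infinite-dimensional sites of Jones, Sopenko and Thorngren [JST]. This leaves open whether an index theory exists for bosonic chains at finite energy, and what their QCA look like.

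We answer both questions. We replace dimension by the number of bits which can be stored at energy density $2^{\gamma s}$. The resulting flux $F(x,s)$ through the cut at $x$ is, modulo bounded functions, a complete invariant for circuit equivalence, and we determine its range (Theorem 3.1). It also obstructs generation by Hamiltonians with bounded couplings (Theorem 3.5). An arbitrarily small loss of exponent in (1) destroys it (Proposition 3.7). In the translation invariant case every admissible QCA is, up to a circuit, a shift of the binary digits of the occupation numbers, each digit with its own velocity (Theorem 4.1).

Gaussian QCA were studied in [KW, GG]. A function-valued index for finite-dimensional sites with a conserved charge appears in [ZL]; here nothing is conserved. Linear energy bounds such as (1) are standard for single channels [Wi, vL]. We treat only one space dimension, and Theorem 3.5 does not cover unbounded couplings such as Bose–Hubbard hopping.

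## 2 Properties of the model

Inequalities between positive operators refer to their expectations in all normal states, the value $+\infty$ being allowed. We write $A\asymp B$ for $C^{-1}B\le A\le CB$. Constants and terms $O(1)$ may depend on $\gamma$, on the automata and isomorphisms involved, and on lengths of intervals. They never depend on the position along the chain or on the parameter $s$.

We first show that admissibility is automatically uniform; see [vL] for the case of a single channel. Here $\alpha(H_x)$ is the increasing limit of $\alpha(\min(H_x,n))$.

**Lemma 2.1.** *A QCA $\alpha$ of range $r$ is admissible if and only if there is a $C$ such that*
$$\alpha^{\pm1}(H_x)\le C\,H_{[x-r,x+r]}\qquad\text{for all }x .$$

*Proof.* Sufficiency is clear. Suppose that the bound fails, say for $\alpha$. For each $n\ge1$ there are then a site $x_n$ and a state $\omega_n$, equal to the vacuum outside $I_n=[x_n-r,x_n+r]$, with
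$$e_n:=\omega_n(H_{I_n})<\infty,\qquad \omega_n(\alpha(H_{x_n}))>4^ne_n .$$
Put $p_n=2^{-n}/e_n$ and $\omega=\sum p_n\omega_n+(1-\sum p_n)\omega_0$. Then $\omega(H_x)\le2$ for all $x$, whereas $\omega(\alpha(H_{x_n}))>2^n$. ∎

### 2.1 Scales, subsystems and capacity

A *scale* is a self-adjoint operator $h$ with compact resolvent and lowest eigenvalue $1$, on a Hilbert space which may be finite-dimensional. Put
$$\nu_h(s)=\log_2\operatorname{rank}\chi(h\le2^{\gamma s}),\qquad s\ge0 .$$
The product of two scales is $h\vee h'=\max(h\otimes1,1\otimes h')$. It is comparable to their sum, and
$$\nu_{h\vee h'}=\nu_h+\nu_{h'},\qquad \nu_{H_I}(s)=|I|s+O(1).$$
An *isomorphism* from $h$ to $h'$ is a unitary $u$ with $uhu^*\asymp h'$.

**Lemma 2.2.** *A scale $h$ is isomorphic to $H_I$, $|I|=m\ge1$, if and only if $\nu_h(s)=ms+O(1)$. The constants in the two conditions control each other.*

*Proof.* By the min-max principle, isomorphic scales have comparable ordered eigenvalues. Conversely, if the ordered eigenvalues are comparable, matching the eigenvectors in order gives an isomorphism. Finally, $\nu_h(s)=ms+O(1)$ holds if and only if the $n$-th eigenvalue is comparable to $n^{\gamma/m}$. ∎

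We call $\mathcal N\subset\mathcal A_I$ a *subsystem with scale $h$* if there is an isomorphism $u:\mathcal H_I\to K\otimes K'$ from $H_I$ to a product $h\vee h'$ such that $u\mathcal Nu^*=B(K)\otimes1$. In that case $\nu_h+\nu_{h'}=|I|s+O(1)$. Both terms are nondecreasing, so
$$0\le\nu_h(t)-\nu_h(s)\le|I|(t-s)+O(1)\qquad(s\le t). \tag{2}$$
Two subsystems in disjoint sets generate a subsystem, whose scale is the product of their scales.

For a unital $*$-subalgebra $\mathcal N\subset\mathcal A$ and $s\ge0$, consider families of states $\omega_1,\dots,\omega_n$ and of mutually orthogonal projections $p_1,\dots,p_n\in\mathcal N$ such that
$$\omega_i(p_i)=1,\qquad \sup_y\omega_i(H_y)\le2^{\gamma s}. \tag{3}$$
The *capacity* $\kappa(\mathcal N,s)$ is the supremum of $\log_2n$ over these families. It is nonnegative and nondecreasing in $s$.

**Lemma 2.3.** *If $\mathcal N$ is a subsystem with scale $h$ and $\alpha$ is admissible, then*
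$$\kappa(\mathcal N,s)=\nu_h(s)+O(1),\qquad \kappa(\alpha(\mathcal N),s)=\nu_h(s)+O(1).$$

*Proof.* Let $C=2^{\gamma c}$ be the constant of $u$, and let $s\ge c$. Take orthonormal eigenvectors $e_i$ of $h$ with eigenvalues at most $2^{\gamma(s-c)}$, and a ground state $e'$ of $h'$. The vectors $u^*(e_i\otimes e')$, extended by the vacuum, satisfy (3) with the projections onto the $e_i$. Hence $\kappa(\mathcal N,s)\ge\nu_h(s-c)$.

Conversely, assume (3), and let $\rho_i$ be the density matrix of $\omega_i$ on $K$. Then $\operatorname{Tr}\rho_ih\le C|I|2^{\gamma s}$. By Markov's inequality, $\Pi=\chi(h\le2C|I|2^{\gamma s})$ satisfies $\operatorname{Tr}\rho_i\Pi\ge\frac12$. Since $\rho_i\le p_i$,
$$n/2\le\sum_i\operatorname{Tr}p_i\Pi\le\operatorname{rank}\Pi .$$
Together with (2) this proves the first formula.

By Lemma 2.1, the pairs $(\omega_i\circ\alpha^{-1},\alpha(p_i))$ satisfy (3) with $s$ increased by a constant $c'$. So $\kappa(\mathcal N,s)\le\kappa(\alpha(\mathcal N),s+c')$, and likewise with the two algebras exchanged. The second formula follows from the first and (2). ∎

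### 2.2 Normal form

Divide $\mathbb Z$ into consecutive cells $c_j$, of length $p$ for even $j$ and $q$ for odd $j$. The position of the partition is arbitrary. Put
$$B_j=c_{2j}\cup c_{2j+1},\qquad D_j=c_{2j-1}\cup c_{2j}.$$
A *normal form* consists of scales $a_j$ on spaces $L_j$, scales $b_j$ on spaces $R_j$, and isomorphisms with uniformly bounded constants
$$v_j:(\mathcal H_{B_j},H_{B_j})\to(L_j\otimes R_j,\ a_j\vee b_j),$$
$$w_j:(R_{j-1}\otimes L_j,\ b_{j-1}\vee a_j)\to(\mathcal H_{D_j},H_{D_j}).$$
These data define a QCA by
$$\alpha(A)=(w_j\otimes w_{j+1})(1\otimes v_jAv_j^*\otimes1)(w_j\otimes w_{j+1})^*,\qquad A\in\mathcal A_{B_j}. \tag{4}$$
Its inverse is built in the same way from the adjoints. It is admissible, since $\alpha(H_{B_j})\le CH_{D_j\cup D_{j+1}}$ and $\alpha^{-1}(H_{D_j})\le CH_{B_{j-1}\cup B_j}$.

**Proposition 2.4.** *An admissible QCA of range $r$ has a normal form for every such partition with $p,q\ge r$.*

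*Proof.* The first step is the factorisation of [SW, GNVW], written for infinite-dimensional sites; compare [JST]. The second step shows that the energy factorises as well.

*Step 1: the algebras.* We have
$$\mathcal M_j:=\alpha(\mathcal A_{B_j})\subset\mathcal A_{D_j}\bar\otimes\mathcal A_{D_{j+1}},\qquad \alpha^{-1}(\mathcal A_{D_j})\subset\mathcal A_{B_{j-1}}\bar\otimes\mathcal A_{B_j}.$$
Put $\mathcal L_j=\mathcal M_j\cap\mathcal A_{D_j}$ and $\mathcal R_j=\mathcal M_j\cap\mathcal A_{D_{j+1}}$.

Let $M\in\mathcal M_j$ and let $\eta$ be a normal functional on $\mathcal A_{D_{j+1}}$. The algebra $\mathcal M_{j-1}$ commutes with $M$ and acts trivially on $D_{j+1}$. It therefore commutes with the slice $M'=(\mathrm{id}\otimes\eta)(M)\in\mathcal A_{D_j}$. Thus $\alpha^{-1}(M')$ lies in $\mathcal A_{B_{j-1}}\bar\otimes\mathcal A_{B_j}$ and commutes with $\mathcal A_{B_{j-1}}$, which gives $M'\in\mathcal L_j$. Similarly, the slices on the other side lie in $\mathcal R_j$.

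It follows that $M$ commutes with $\mathcal L_j'\otimes1$ and $1\otimes\mathcal R_j'$. The commutation theorem $(\mathcal L'\bar\otimes\mathcal R')'=\mathcal L\bar\otimes\mathcal R$ yields $\mathcal M_j=\mathcal L_j\bar\otimes\mathcal R_j$. A tensor product of von Neumann algebras is a type I factor only if both terms are. (For these two facts see [Ta, IV.5 and V.2].) So $\mathcal L_j$ and $\mathcal R_j$ are type I factors.

The same argument for $\alpha^{-1}$ shows that the commuting factors $\mathcal R_{j-1}$ and $\mathcal L_j$ generate $\mathcal A_{D_j}$. This gives the spaces $R_{j-1},L_j$ and the unitaries $w_j$. The isomorphism $\alpha:\mathcal A_{B_j}\to\mathcal M_j\cong B(L_j\otimes R_j)$ is implemented by a unitary $v_j$, and (4) holds.

*Step 2: the energies.* Put $P_j=v_jH_{B_j}v_j^*$ on $L_j\otimes R_j$ and $Q_j=w_j^*H_{D_j}w_j$ on $R_{j-1}\otimes L_j$. Lemma 2.1 gives
$$P_j\le C(Q_j+Q_{j+1}),\qquad Q_j\le C(P_{j-1}+P_j). \tag{5}$$
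Let $\Omega_j$ be the ground state of $Q_j$, with marginals $\psi_{j-1}$ on $R_{j-1}$ and $\varphi_j$ on $L_j$. Define
$$a_j=(\mathrm{id}\otimes\psi_j)(P_j),\qquad b_j=(\varphi_j\otimes\mathrm{id})(P_j).$$
These are increasing limits of bounded operators, hence closed forms, and they are $\ge1$. We do not yet know that they are densely defined.

Let $\xi$ be a normal state on $R_{j-1}\otimes L_j$. Evaluate the first inequality of (5) in $\xi\otimes\Omega_{j+1}$, and its version for $j-1$ in $\Omega_{j-1}\otimes\xi$. Evaluate the second in $\varphi_{j-1}\otimes\xi\otimes\psi_j$. Since $Q_j\ge1$, we obtain
$$a_j\le2CQ_j,\qquad b_{j-1}\le2CQ_j,\qquad Q_j\le C(b_{j-1}+a_j). \tag{6}$$
So $b_{j-1}+a_j\asymp Q_j$. In particular $a_j$ and $b_{j-1}$ are densely defined and have compact resolvent. Taking $\xi=\Omega_j$ shows that $\varphi_j(a_j)$ and $\psi_{j-1}(b_{j-1})$ are at most $2C$.

Combining (5) and (6) gives
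$$P_j\le C'(b_{j-1}+a_j+b_j+a_{j+1}),\qquad a_j+b_j\le C'(P_{j-1}+P_j+P_{j+1}).$$
In the first inequality put $\psi_{j-1}$ and $\varphi_{j+1}$ on the outer factors. In the second put the ground states of $P_{j\pm1}$ there. The result is $P_j\asymp a_j+b_j$, uniformly in $j$.

The lowest eigenvalues of $a_j$ and $b_j$ lie in $[1,2C]$. Dividing by them gives the required scales. ∎

## 3 Index and circuits

Let $\alpha$ be admissible of range $r$. For $m\ge r$ consider
$$\mathcal N_\alpha(x,m)=\alpha(\mathcal A_{<x})\cap\mathcal A_{\ge x-m}.$$
For $\alpha=\mathrm{id}$ this is the algebra of the $m$ sites to the left of the cut. The *flux* of $\alpha$ is the excess capacity
$$F_\alpha(x,s)=\kappa(\mathcal N_\alpha(x,r),s)-rs .$$

Let $\mathcal G$ be the space of real functions $F$ on $\mathbb Z\times\mathbb N_0$ such that
$$F(x,0),\qquad F(x+1,s)-F(x,s),\qquad F(x,s+1)-F(x,s)$$
are bounded, taken modulo bounded functions. We say that $\alpha$ and $\beta$ *can be joined* if some admissible QCA agrees with $\alpha$ on $\mathcal A_{<-n}$ and with $\beta$ on $\mathcal A_{>n}$, for some $n$.

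**Theorem 3.1.** *The flux defines a class $\operatorname{ind}\alpha\in\mathcal G$ which does not depend on the choice of $r$. Moreover:*

1. *$\operatorname{ind}(\alpha\beta)=\operatorname{ind}\alpha+\operatorname{ind}\beta$.*
2. *$\operatorname{ind}\alpha=0$ if and only if $\alpha$ is a circuit. Two layers then suffice.*
3. *Every element of $\mathcal G$ is the index of an admissible QCA.*
4. *$\alpha$ and $\beta$ can be joined if and only if $s\mapsto F_\alpha(0,s)-F_\beta(0,s)$ is bounded.*

Since $\mathcal N_\sigma(x,1)=\mathcal A_{\{x-1,x\}}$, the shift has flux $s+O(1)$. We obtain:

**Corollary 3.2.** *The group of admissible QCA modulo circuits is isomorphic to the real vector space $\mathcal G$. No power $\sigma^n$, $n\ne0$, is a circuit.*

The proof rests on a formula for the flux in terms of a normal form. Write $x_j$ for the cut at the right end of $B_j$, so that $B_j=[x_j-p-q,x_j)$.

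**Lemma 3.3.** *For each fixed $m\ge r$,*
$$\kappa(\mathcal N_\alpha(x,m),s)-ms=F_\alpha(x,s)+O(1).$$
*For every normal form of $\alpha$,*
$$\nu_{b_j}(s)=qs+F_\alpha(x_j,s)+O(1),\qquad \nu_{a_j}(s)=ps-F_\alpha(x_j,s)+O(1). \tag{7}$$
*Furthermore $F_\alpha(x,0)=O(1)$, and*
$$F_\alpha(x+1,s)-F_\alpha(x,s)=O(1),\qquad |F_\alpha(x,t)-F_\alpha(x,s)|\le r|t-s|+O(1). \tag{8}$$

*Proof.* Given a normal form, let $\mathcal R_j\subset\mathcal A_{D_{j+1}}$ be the subsystem corresponding to $R_j$. By (4),
$$\alpha(\mathcal A_{<x_j})=\bigcup_{y}\mathcal A_{[y,x_j-q)}\bar\otimes\mathcal R_j. \tag{9}$$
Hence $\mathcal N_\alpha(x_j,m)=\mathcal A_{[x_j-m,x_j-q)}\bar\otimes\mathcal R_j$ for $m\ge\max(q,r)$. Lemma 2.3 gives
$$\kappa(\mathcal N_\alpha(x_j,m),s)-ms=\nu_{b_j}(s)-qs+O(1).$$

Every cut is some $x_j$ for a normal form with $p=q=r$. This proves the first assertion. The same identity then gives the first half of (7) for an arbitrary normal form. The second half follows because $v_j$ is an isomorphism.

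Since $w_j$ is an isomorphism, $\nu_{b_{j-1}}+\nu_{a_j}=(p+q)s+O(1)$. By (7),
$$F_\alpha(x-p-q,s)=F_\alpha(x,s)+O(1).$$
Using this for $p+q=2r$ and for $p+q=2r+1$ gives the first part of (8). The remaining claims follow from (7) and (2) with $p=q=r$. ∎

*Proof of Theorem 3.1.* Lemma 3.3 shows that the index is well defined. All normal forms below have $p=q=r$.

1\. Let $r$ be a common range of $\alpha$ and $\beta$, and fix $x$. Choose a normal form of $\beta$ with a block ending at $x$, and one of $\alpha$ with the block $[x-3r,x-r)$. Denote the corresponding algebras in (9) by $\mathcal R^\beta$ and $\mathcal R^\alpha$, and their scales by $b^\beta$ and $b^\alpha$.

Applying (9) twice shows that $\mathcal N_{\alpha\beta}(x,2r)$ is generated by $\mathcal R^\alpha$ and $\alpha(\mathcal R^\beta)$. It is thus the image under $\alpha$ of the algebra generated by
$$\alpha^{-1}(\mathcal R^\alpha)\subset\mathcal A_{[x-3r,x-r)}\qquad\text{and}\qquad \mathcal R^\beta\subset\mathcal A_{[x-r,x+r)} .$$
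These are subsystems in disjoint intervals, with scales $b^\alpha$ and $b^\beta$. By Lemma 2.3 and (7),
$$F_{\alpha\beta}(x,s)=\nu_{b^\alpha}(s)+\nu_{b^\beta}(s)-2rs+O(1)=F_\alpha(x-r,s)+F_\beta(x,s)+O(1).$$
The claim follows from (8).

2\. A layer preserves $\mathcal A_{<x}$ whenever the cut $x$ splits none of its gates. At these cuts the flux is $O(1)$. They occur with bounded gaps, so the layer has index zero by (8). By part 1, so does every circuit.

Conversely, let $F_\alpha$ be bounded. By (7) and Lemma 2.2 there are isomorphisms of scales
$$\iota_j:L_j\to\mathcal H_{c_{2j}},\qquad \iota_j':R_j\to\mathcal H_{c_{2j+1}}$$
with uniform constants. Then
$$g_j=(\iota_j\otimes\iota_j')v_j\in\mathcal A_{B_j},\qquad g_j'=w_j(\iota_{j-1}'\otimes\iota_j)^*\in\mathcal A_{D_j} \tag{10}$$
are gates with uniform constants. By (4), $\alpha$ is the product of the two corresponding layers.

3\. Represent the given class by an integer-valued $F$ with $F(x,0)=0$. Choose $r\ge1$ bounding its increments in $s$. The functions $s\mapsto rs\pm F(x_j,s)$ on $\mathbb N_0$ are then nondecreasing and integer-valued, and they vanish at $0$. So there are scales $a_j,b_j$ with spectrum in $\{2^{\gamma s}:s\in\mathbb N_0\}$ such that
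$$\nu_{a_j}(s)=rs-F(x_j,s),\qquad \nu_{b_j}(s)=rs+F(x_j,s)\qquad(s\in\mathbb N_0).$$
Both $\nu_{a_j}+\nu_{b_j}$ and $\nu_{b_{j-1}}+\nu_{a_j}$ equal $2rs+O(1)$, uniformly in $j$. Lemma 2.2 provides $v_j$ and $w_j$. By (7) and (8), the QCA (4) has the prescribed index.

4\. Suppose that $\delta$ joins $\alpha$ and $\beta$. Then $\delta(\mathcal A_{<x})=\alpha(\mathcal A_{<x})$ for $x\le-n$. For $x>n$ we have $\delta(\mathcal A_{<x})=\beta(\mathcal A_{<x})$, because both are the commutant of $\beta(\mathcal A_{\ge x})$ in $\mathcal A$. So $F_\delta$ agrees with $F_\alpha$ at one cut and with $F_\beta$ at another. By (8), the difference $F_\alpha(0,\cdot)-F_\beta(0,\cdot)$ is bounded.

Conversely, assume this bound, and take normal forms of $\alpha$ and $\beta$ on the same cells. By (7) and (8),
$$\nu_{b^\alpha_{-1}}+\nu_{a^\beta_0}=2rs+O(1).$$
Lemma 2.2 gives an isomorphism $w_0:R_{-1}^\alpha\otimes L_0^\beta\to\mathcal H_{D_0}$. Use it together with the data of $\alpha$ on its left and those of $\beta$ on its right. The resulting normal form joins $\alpha$ and $\beta$. ∎

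**Remarks 3.4.**

1. For finite-dimensional sites, being joinable is the same as differing by a circuit [GNVW]. Here it is not. A QCA with flux $\min(|x|,s)+O(1)$ can be joined to the identity, but it is not a circuit.
2. Adding finitely many ancilla modes per site trivialises nothing. By Lemma 2.2, $k$ copies of the chain form a chain with exponent $\gamma/k$. By (7), the flux of $\alpha\otimes\mathrm{id}$ on it is $F_\alpha(x,s/k)+O(1)$.

### 3.1 Hamiltonian evolutions

For finite intervals $\Lambda$ consider the Hamiltonians
$$\sum_{x\in\Lambda}V_x+\sum_{[x,x+k]\subset\Lambda}\Phi_x(t),\qquad0\le t\le T .$$
Here $k$ is fixed and $V_x$ is any self-adjoint operator at the site $x$. The $\Phi_x(t)\in\mathcal A_{[x,x+k]}$ are self-adjoint, strongly continuous in $t$, and uniformly bounded. Let $U_\Lambda$ be the propagator at time $T$, and put $\tau^\Lambda(A)=U_\Lambda^*AU_\Lambda$.

We use the following Lieb–Robinson estimate [NSY, Section 3]. For $I\subset\Lambda_1\subset\Lambda_2$ and $A\in\mathcal A_I$,
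$$\|\tau^{\Lambda_2}(A)-\tau^{\Lambda_1}(A)\|\le c\|A\|\sum_{x\in I}\ \sum_{y\in\Lambda_2\setminus\Lambda_1}e^{-|x-y|}.$$
In particular, for intervals $I\subset\Lambda$,
$$\|\tau^\Lambda(A)-\tau^{\Lambda\cap I^{+\ell}}(A)\|\le\varepsilon_\ell\|A\|,\qquad \varepsilon_\ell=c'e^{-\ell}, \tag{11}$$
and the norm limit $\tau(A)=\lim_{\Lambda\uparrow\mathbb Z}\tau^\Lambda(A)$ exists.

**Theorem 3.5.** *Assume that each $U_\Lambda$ is a gate, with a constant depending only on $|\Lambda|$. If $\tau$ is an admissible QCA, then it is a circuit. In particular $\tau\ne\sigma$.*

*Proof.* Put $\alpha=\tau^{-1}$, of range $r$. It suffices to show that $F_\alpha$ is bounded below. Indeed, the reversed Hamiltonian, with terms $-V_x$ and $-\Phi_x(T-t)$, has propagators $U_\Lambda^*$. So $F_{\alpha^{-1}}$ is then bounded below as well, and Theorem 3.1 applies.

We work at the cut $0$; all constants will be the same at every cut. Fix $\ell\ge r$ with $\varepsilon_\ell\le1/12$, and let $\Lambda=[-2\ell,2\ell)$. A normal form with $p=q=r$ and a block ending at $0$ identifies $\mathcal H_{[-r,r)}$ with a product $R\otimes L$. Thus $\mathcal H_\Lambda=X\otimes Y\otimes Z$, where
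$$X=\mathcal H_{[-2\ell,-r)}\otimes R,\qquad Y=L\otimes\mathcal H_{[r,\ell)},\qquad Z=\mathcal H_{[\ell,2\ell)} .$$
Denote the product scales by $h_X,h_Y,h_Z$. By (7),
$$\nu_{h_X}(s)=2\ell s+F_\alpha(0,s)+O(1). \tag{12}$$
By (9), $B(Y)$ commutes with $\alpha(\mathcal A_{<0})$. Hence $\tau(B(Y))\subset\mathcal A_{[0,2\ell)}$.

For $s\in\mathbb N_0$ let $\rho$ be the product of the vacuum on $[0,2\ell)$ and the density matrix
$$2^{-2\ell s}\chi(H_{[-2\ell,0)}\le2^{\gamma s}).$$
Put $\rho'=U_\Lambda\rho U_\Lambda^*$, so that $\|\rho'\|=2^{-2\ell s}$. For $M\ge1$ consider the commuting projections
$$\Pi_X=\chi(h_X\le M2^{\gamma s}),\qquad \Pi_Y=\chi(h_Y\le M),\qquad \Pi_Z=\chi(h_Z\le M).$$
We estimate their weights by Markov's inequality, with a constant $C$ independent of $s$ and $M$.

* Since $U_\Lambda$ is a gate, $\rho'(h_X)\le C2^{\gamma s}$. So $\rho'(1-\Pi_X)\le C/M$.
* Since $\Pi_Y\in\mathcal A_{[-r,\ell)}$, (11) gives $\|\tau^\Lambda(\Pi_Y)-\tau(\Pi_Y)\|\le2\varepsilon_\ell$. The operator $\tau(\Pi_Y)$ acts where $\rho$ is the vacuum, and $\omega_0\circ\tau$ has bounded energy density. So $\rho'(1-\Pi_Y)\le2\varepsilon_\ell+C/M$.
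* By (11), $\|\tau^\Lambda(\Pi_Z)-\tau^{[0,2\ell)}(\Pi_Z)\|\le\varepsilon_\ell$. Since $U_{[0,2\ell)}$ is a gate, it maps the vacuum to a vector of bounded energy. So $\rho'(1-\Pi_Z)\le\varepsilon_\ell+C/M$.

For $M=\max(1,12C)$ we conclude from (2) and (12) that
$$\tfrac12\le\rho'(\Pi_X\Pi_Y\Pi_Z)\le2^{-2\ell s}\operatorname{rank}(\Pi_X\Pi_Y\Pi_Z)\le2^{F_\alpha(0,s)+O(1)} .$$
This is the required lower bound. ∎

**Remark 3.6.** The hypothesis on $U_\Lambda$ holds if $V_x$ is a function of $N_x$ and the $\Phi_x(t)$ are uniformly bounded on the form domain of $H_{[x,x+k]}$. The Dyson series in the interaction picture then converges in the form norm of $H_\Lambda$. An example with $\gamma=2$ is the driven Josephson chain
$$-\sum_x\partial_{\theta_x}^2+\sum_xJ_x(t)\cos(\theta_x-\theta_{x+1}-A_x(t))$$
with uniformly bounded $J_x$.

### 3.2 The linear energy bound is needed

**Proposition 3.7.** *Let $0<\varepsilon<1$. Every admissible QCA is a product of two layers of unitaries $g$, on intervals $I$ of a fixed length, which satisfy*
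$$gH_I^{1-\varepsilon}g^*\le CH_I,\qquad g^*H_I^{1-\varepsilon}g\le CH_I$$
*with a uniform constant.*

*Proof.* Let $r$ be the range, and take a normal form with $p=q=m\ge r/\varepsilon$. By Lemma 3.3, $|F_\alpha(x,s)|\le rs+O(1)$. By (7), $\nu_{a_j}$ and $\nu_{b_j}$ therefore lie between $(1-\varepsilon)ms-O(1)$ and $(1+\varepsilon)ms+O(1)$.

Let $\lambda_n$ be the ordered eigenvalues of one of these scales, and let $\mu_n\asymp n^{\gamma/m}$ be those of a cell. It follows that
$$\lambda_n^{1-\varepsilon}\le C\mu_n,\qquad \mu_n^{1-\varepsilon}\le C\lambda_n .$$
Let $\iota_j,\iota_j'$ match the eigenvectors in order, and define the unitaries by (10). The function $t^{1-\varepsilon}$ is operator monotone, so $v_j$ and $w_j$ are also isomorphisms between the $(1-\varepsilon)$-th powers of the scales. Composing the inequalities gives the claim. ∎

Every unitary is $e^{iA}$ with $A=A^*$ and $\|A\|\le\pi$. So the shift is generated in finite time by bounded couplings of finite range, and the hypothesis on $U_\Lambda$ in Theorem 3.5 cannot be dropped.

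## 4 Translation invariant case

For periodic automata the classes have explicit representatives. Let $\mathbf d=(d_k)_{k\ge0}$ be a sequence of integers with $|d_k|\le r$. For $|i|\le r$ let $K_i\subset\ell^2(\mathbb N_0)$ be spanned by those integers whose nonzero binary digits all lie in $\{k:d_k=i\}$. Let $N^{(i)}$ be the number operator on $K_i$. Binary expansion gives
$$\ell^2(\mathbb N_0)=\bigotimes_{|i|\le r}K_i,\qquad N=\sum_{|i|\le r}N^{(i)} .$$
The *digit shift* $\sigma_{\mathbf d}$ translates the factor $K_i$ by $i$ sites. In other words, it moves the $k$-th binary digit of each occupation number by $d_k$ sites. It commutes with $\sigma$. It is admissible, because $\sigma_{\mathbf d}^{\pm1}(N_x)\le\sum_{|y-x|\le r}N_y$.

**Theorem 4.1.** *Let $\alpha$ be an admissible QCA which commutes with $\sigma^n$ for some $n\ge1$. Then $\alpha$ is the product of a digit shift and a circuit of two layers.*

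*Two digit shifts $\sigma_{\mathbf d}$ and $\sigma_{\mathbf d'}$ differ by a circuit if and only if they can be joined, and this happens if and only if*
$$\sup_s\Big|\sum_{k<s}(d_k-d_k')\Big|<\infty .$$

*Proof.* Put $h_i=(1+N^{(i)})^\gamma$. The site energy is comparable to the product of the scales $h_i$, and for integer $s$
$$\nu_{h_i}(s)=\#\{k<s:d_k=i\}.$$
The algebra $\mathcal N_{\sigma_{\mathbf d}}(x,r)$ is a subsystem consisting of $r+i$ copies of $K_i$ for each $i$. By Lemma 2.3,
$$F_{\sigma_{\mathbf d}}(x,s)=\sum_{k<s}d_k+O(1).$$
The second assertion now follows from Theorem 3.1.

If $\alpha$ commutes with $\sigma^n$, then $F_\alpha$ is periodic in $x$. By (8), $F_\alpha(x,s)=f(s)+O(1)$ uniformly in $x$, where
$$f(s)=\lfloor F_\alpha(0,s)-F_\alpha(0,0)\rfloor .$$
The sequence $d_k=f(k+1)-f(k)$ is bounded, and $\alpha\sigma_{\mathbf d}^{-1}$ has index zero. ∎

**Remarks 4.2.**

1. Every real velocity $t$ occurs: the choice $d_k=\lfloor(k+1)t\rfloor-\lfloor kt\rfloor$ has flux $ts+O(1)$. Shifting only finitely many digits, on the other hand, gives a circuit. The index of a spin chain stored in the low digits is thus lost.
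2. The shift has an exact admissible root of every order $n$. Sort the binary digits by their position modulo $n$. This writes $\ell^2(\mathbb N_0)=K^{\otimes n}$, where $K$ is spanned by the integers with nonzero digits only at multiples of $n$, and $N=\sum_{i<n}2^iN^{(i)}$. The site energy is comparable to a product of $n$ identical scales on $K$. The translation by one step of the refined chain of copies of $K$ is therefore admissible, and its $n$-th power is $\sigma$.
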